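\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}

\title{\bf An elementary proof of the removability of boundary
singularities for equations with mixed absorption-reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bidaut-V\'eron, Garcia-Huidobro and
V\'eron on the removability of an isolated boundary singularity for nonnegative
solutions of (E) $-\Delta u+u^p-M|\nabla u|^q=0$, where $p\ge\frac{N+1}{N-1}$ and
$1<q\le\frac{2p}{p+1}$, one of the two non-strict inequalities being strict.
A convex function of $u$ satisfies an inequality without gradient term, and the
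theorem follows from the maximum principle and Green's formula. The same change of
unknown also treats the limiting value of $M$ and improves the capacity condition
for removable compact sets.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 35J62, 35J66, 35B60, 31C15.
\smallskip

\noindent{\it Keywords:} Elliptic equations, removable boundary singularities,
gradient terms, Keller-Osserman estimate.

\tableofcontents

\section{Introduction}

This article is concerned with nonnegative solutions of
\begin{equation}\label{E}
-\Delta u+u^p-M|\nabla u|^q=0
\end{equation}
in a bounded smooth domain $\Om\subset\R^N$, where $N\ge2$, $0\in\partial\Om$,
$p,q>1$ and $M>0$. For the equation without gradient term, Gmira and V\'eron
\cite{GV} showed that a boundary point is removable exactly when
\[
p\ge p_c:=\frac{N+1}{N-1}.
\]
The effect of the source term was analysed by Bidaut-V\'eron, Garcia-Huidobro and
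V\'eron \cite{BGV}. If $q<\frac{2p}{p+1}$, this term is of lower order at small
scales. If $q=\frac{2p}{p+1}$, the equation is scale invariant and the size of $M$
matters. The relevant constants, introduced in \cite{BGV}, are
\begin{equation}\label{mr}
m_r=(p+1)\left(\frac{p-r}{p(r-1)}\right)^{\frac p{p+1}}\qquad\text{for }1<r<p,
\end{equation}
and, when $p>p_c$,
\[
m^{**}=m_{p_c}=(p+1)\left(\frac{(N-1)p-(N+1)}{2p}\right)^{\frac p{p+1}}.
\]
We write $\rho(x)={\rm dist}(x,\partial\Om)$, $L^s_\rho(\Om)=L^s(\Om;\rho\,dx)$ and
\[
\X(\Om)=\{\zeta\in C^1(\overline\Om):\ \zeta=0\text{ on }\partial\Om,\
\Delta\zeta\in L^\infty(\Om)\}.
\]
Our purpose is to give a simple proof of the following result,
\cite[Theorem 1.1]{BGV}.

\begin{theorem}[Bidaut-V\'eron, Garcia-Huidobro, V\'eron]\label{main}
Let $u\in C^2(\Om)\cap C^1(\overline\Om\setminus\{0\})$ be a nonnegative solution of
\eqref{E} in $\Om$ with $u=0$ on $\partial\Om\setminus\{0\}$. Suppose that
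\smallskip

\noindent(i) $p=p_c$ and $1<q<\frac{2p}{p+1}=1+\frac1N$, or
\smallskip

\noindent(ii) $p>p_c$ and $1<q\le\frac{2p}{p+1}$.
\smallskip

\noindent Then $u\in L^1(\Om)\cap L^p_\rho(\Om)$, $|\nabla u|\in L^q_\rho(\Om)$, and
\begin{equation}\label{weak}
\int_\Om\big(-u\Delta\zeta+(u^p-M|\nabla u|^q)\zeta\big)\,dx=0
\qquad\text{for all }\zeta\in\X(\Om).
\end{equation}
Moreover $u\equiv0$ in case (i) and in the two subcases
\smallskip

\noindent(iii) $p>p_c$ and $1<q<\frac{2p}{p+1}$,
\smallskip

\noindent(iv) $p>p_c$, $q=\frac{2p}{p+1}$ and $M<m^{**}$.
\end{theorem}

The proof in \cite{BGV}, the only earlier one we know, starts from pointwise
estimates of $u$ and $\nabla u$. It obtains \eqref{weak} by comparison with large
solutions, the theorem of \cite{GV} and the theory of boundary traces. A power of
$u$ is then used in cases (iii) and (iv), and an iteration of Green potential
estimates in case (i). In cases (i) and (iii) this only shows that $u$ is bounded,
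and the conclusion comes from a reflection across $\partial\Om$ and Serrin's
removability theorem. The power substitution is applied to interior singularities
in \cite{BGV2}.

We change the unknown before making any estimate. If $q<\frac{2p}{p+1}$, we use in
place of a power a convex function $\Phi$ with bounded derivative, for which
$v=\Phi(u)$ satisfies
\[
\Delta v\ge\tfrac12v^p\quad\text{in all of }\Om .
\]
The exponent $p$ is preserved, so no iteration is needed when $p=p_c$. There is no
additive constant, so we get $v=0$ directly, with no reflection or regularity
argument. If $q=\frac{2p}{p+1}$, a high enough power of $u$ satisfies a similar
inequality whatever $M$ is. This bounds $u$, and the equation itself then gives the
integrability of $|\nabla u|^q\rho$. No pointwise gradient estimate, trace theory
or earlier removability theorem is used; in particular we do not assume the result
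of \cite{GV}.

The ingredients have the following origins. The combination of Young's inequality
with a power of $u$, which is case (b) of Lemma \ref{change}, is taken from
\cite{BGV}; see also \cite[Lemma 2.2]{BGV3} for an a priori bound in the presence
of a term $|\nabla u|^2/u$. Removing a term $g(u)|\nabla u|^2$ by an integrating
factor is the classical Hopf-Cole device; see Kazdan and Kramer \cite{KK}, and
Porretta \cite{Po} for integrable $g$. The barrier in Lemma \ref{KO} is of the type
due to Keller \cite{Ke} and Osserman \cite{Os}. Using a cut-off estimate twice at
the critical exponent follows Brezis and V\'eron \cite{BV} and \cite{GV}.
\medskip

The proof of Theorem \ref{main} is entirely contained in Section 2. Section 3 gives
two further consequences of the method. The first concerns the value $M=m^{**}$,
for which \cite{BGV} excludes separable solutions only.

\begin{theorem}\label{limit}
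The conclusion $u\equiv0$ of Theorem \ref{main} also holds if $p>p_c$,
$q=\frac{2p}{p+1}$ and $M=m^{**}$.
\end{theorem}

The second involves the Bessel capacities on $\partial\Om$ and, like
\cite[Theorem 1.2]{BGV}, relies on a theorem of Marcus and V\'eron \cite{MV}.

\begin{theorem}\label{sets}
Let $r\ge p_c$, $r'=\frac r{r-1}$, and suppose that
\smallskip

\noindent(a) $1<q<\frac{2p}{p+1}$ and $r=p$, or
\smallskip

\noindent(b) $q=\frac{2p}{p+1}$, $r<p$ and $M<m_r$.
\smallskip

\noindent If $K\subset\partial\Om$ is compact and $cap^{\partial\Om}_{2/r,r'}(K)=0$,
then $0$ is the only nonnegative solution of \eqref{E} in
$C^2(\Om)\cap C(\overline\Om\setminus K)$ which vanishes on $\partial\Om\setminus K$.
\end{theorem}

Case (b) is in \cite{BGV}. For $q<\frac{2p}{p+1}$ it is required there that $r<p$
and $r\le3$, whereas the capacity in (a) is the same as for $M=0$.
\medskip

Throughout, $C$ stands for positive constants which do not depend on the small
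parameters $\eps$, $\delta$, $t$.

\section{Isolated boundary singularities}

\subsection{Change of unknown and a priori estimates}

\begin{lemma}\label{change}
Let $u\in C^2(\Om)$ be a positive solution of \eqref{E}. Suppose that
\smallskip

\noindent(a) $1<q<\frac{2p}{p+1}$ and $r=p$, or
\smallskip

\noindent(b) $q=\frac{2p}{p+1}$, $1<r<p$ and $M<m_r$.
\smallskip

\noindent Then there are $c>0$ and a strictly increasing
$\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$ with $\Phi(0)=0$ such that
$v=\Phi(u)$ satisfies
\begin{equation}\label{sub}
\Delta v\ge cv^r\quad\text{in }\Om.
\end{equation}
In case (b), $v=u^b$ with $b=\frac{p-1}{r-1}$.
\end{lemma}

\begin{proof}
Put $\sigma=\frac{p(2-q)}q$, so that
$|\nabla u|^q=(u^p)^{1-\frac q2}(u^{-\sigma}|\nabla u|^2)^{\frac q2}$. For
$0<\theta<1$, Young's inequality gives
\[
M|\nabla u|^q\le\theta u^p+Au^{-\sigma}|\nabla u|^2,\qquad
A=\frac q2M^{\frac2q}\left(\frac{2-q}{2\theta}\right)^{\frac{2-q}q}.
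\]
Hence, if $\Phi'(t)>0$ and $\Phi''(t)=At^{-\sigma}\Phi'(t)$ for $t>0$, then
\begin{equation}\label{chain}
\Delta\Phi(u)=\Phi'(u)\big(u^p-M|\nabla u|^q+Au^{-\sigma}|\nabla u|^2\big)
\ge(1-\theta)\Phi'(u)u^p .
\end{equation}

In case (a), $\sigma>1$. Take $\theta=\frac12$ and
\[
\Phi(t)=\int_0^t\exp\left(-\frac{A}{\sigma-1}\,s^{1-\sigma}\right)ds .
\]
Since $\Phi'$ is increasing and less than $1$, we have
$\Phi(t)^p\le(t\Phi'(t))^p\le t^p\Phi'(t)$. Thus \eqref{sub} holds with $c=\frac12$.

In case (b), $\sigma=1$ and $A=p\,\theta^{-\frac1p}\big(\frac M{p+1}\big)^{\frac{p+1}p}$.
The choice $\theta=(M/m_r)^{p+1}$ gives $A=\frac{p-r}{r-1}=b-1$, so we can take
$\Phi(t)=t^b$. As $b-1+p=br$, \eqref{chain} is \eqref{sub} with $c=(1-\theta)b$.
\end{proof}

Let $\mathcal C$ be the set of nonnegative functions in
$C^2(\Om)\cap C^1(\overline\Om\setminus\{0\})$ which vanish on
$\partial\Om\setminus\{0\}$. If $u\in\mathcal C$ in Lemma \ref{change}, then
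$v\in\mathcal C$.

\begin{lemma}\label{KO}
If $v\in\mathcal C$ satisfies \eqref{sub} with $r>1$ and $c>0$, then
$v(x)\le C|x|^{-\frac2{r-1}}$ in $\Om$.
\end{lemma}

\begin{proof}
Let $a\in\Om$, $R=|a|/2$ and $\kappa=\frac2{r-1}$. In $B_R(a)$ define
\begin{equation}\label{U}
U(x)=\lambda\left(\frac R{R^2-|x-a|^2}\right)^\kappa,\qquad
c\lambda^{r-1}=4\kappa(\kappa+1)+2N\kappa .
\end{equation}
Since $\kappa+2=\kappa r$, differentiation gives $\Delta U\le cU^r$. If $v-U$ were
positive somewhere in $\Om\cap B_R(a)$, it would have a positive interior maximum,
at which $0\ge\Delta(v-U)\ge c(v^r-U^r)>0$. Therefore
$v(a)\le U(a)=\lambda R^{-\kappa}$.
\end{proof}

Fix a smooth nondecreasing function $\eta$, equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$, and set
\[
\eta_\eps(x)=\eta(|x|/\eps),\qquad
\Gamma_\eps=\{x\in\Om:\eps<|x|<2\eps\},\qquad
I_\eps(w)=\frac1\eps\int_{\Gamma_\eps}w\,dx .
\]

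\begin{lemma}\label{Green}
Let $w\in\mathcal C$ and $\zeta\in\X(\Om)$. If $\eta_\eps\zeta\Delta w$ is bounded
from below in $\Om$, then
\begin{equation}\label{G}
\left|\int_\Om\eta_\eps(\zeta\Delta w-w\Delta\zeta)\,dx\right|\le CI_\eps(w).
\end{equation}
\end{lemma}

\begin{proof}
Apply Green's formula to $w$ and $\eta_\eps\zeta$ in $\{\rho>t\}$. Away from $0$
both functions are $C^1$ up to $\partial\Om$ and vanish there, and $\eta_\eps=0$
near $0$. So the boundary terms tend to $0$ with $t$, and
\[
\int_\Om\eta_\eps(\zeta\Delta w-w\Delta\zeta)\,dx
=\int_{\Gamma_\eps}w\,(2\nabla\eta_\eps\cdot\nabla\zeta+\zeta\Delta\eta_\eps)\,dx ,
\]
the lower bound justifying the passage to the limit on the left. On $\Gamma_\eps$
we have $|\zeta|\le C\eps$, so the last bracket is bounded by $C/\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $\Delta u\le u^{p-1}u$, the strong maximum principle shows that either
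$u\equiv0$, and there is nothing to prove, or $u>0$ in $\Om$, which we assume. Let
$\phi\in\X(\Om)$ solve $-\Delta\phi=1$. By Hopf's lemma,
$C^{-1}\rho\le\phi\le C\rho$.
\medskip

\noindent{\it Step 1: there is no positive solution in cases (i), (iii), (iv).}
Let $v>0$ be given by Lemma \ref{change}, with $r=p$ in cases (i) and (iii), and
$r=p_c$ in case (iv). By Lemmas \ref{Green} and \ref{KO},
\begin{equation}\label{key}
\int_\Om\eta_\eps(cv^r\phi+v)\,dx\le CI_\eps(v)\le C\eps^{N-1-\frac2{r-1}}.
\end{equation}
We reach the contradiction $v=0$ as soon as $I_\eps(v)\to0$ when $\eps\to0$. This
is clear if $r>p_c$.

If $r=p_c$, then $\frac2{r-1}=N-1$, and \eqref{key} shows that
$v^r\rho\in L^1(\Om)$. Let $\delta>0$. The part of $\Gamma_\eps$ where
$\rho\le\delta\eps$ has measure at most $C\delta\eps^N$, and $v\le C\eps^{1-N}$
there, so it contributes at most $C\delta$ to $I_\eps(v)$. So does the part where
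$v\le\delta\eps^{1-N}$. At the remaining points, $v^{r-1}\rho\ge\delta^r/\eps$. Hence
\[
I_\eps(v)\le C\delta+\delta^{-r}\int_{\Gamma_\eps}v^r\rho\,dx .
\]
Letting $\eps\to0$ and then $\delta\to0$, we obtain $I_\eps(v)\to0$.
\medskip

\noindent{\it Step 2: the case $p>p_c$, $q=\frac{2p}{p+1}$, with $M$ arbitrary.}
Since $m_r\to\infty$ as $r\downarrow1$, we can choose $r\in(1,p)$ with $M<m_r$.
Lemmas \ref{change} and \ref{KO} give $u^b\le C|x|^{-\frac2{r-1}}$, that is,
\begin{equation}\label{ub}
u(x)\le C|x|^{-\alpha},\qquad\alpha=\frac2{p-1}<N-1 .
\end{equation}
Therefore $u\in L^1(\Om)$, $u^p\rho\le C|x|^{-1-\alpha}\in L^1(\Om)$, and
$I_\eps(u)\to0$. By \eqref{E}, $\Delta u$ is bounded outside every neighbourhood
of $0$, so \eqref{G} holds for $w=u$ and all $\zeta\in\X(\Om)$. For $\zeta=\phi$ it
gives
\[
M\int_\Om\eta_\eps|\nabla u|^q\phi\,dx\le\int_\Om(u^p\phi+u)\,dx+CI_\eps(u),
\]
whence $|\nabla u|\in L^q_\rho(\Om)$. For general $\zeta$ we have
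$|\zeta|\le C\rho$, and letting $\eps\to0$ in \eqref{G} yields \eqref{weak} by
dominated convergence. The two steps cover all of (i) and (ii).\qed

\section{Two extensions}

\subsection{Proof of Theorem \ref{limit}}

Suppose that $u>0$. Put $r=p_c$, $b=\frac{p-1}{r-1}$ and $v=u^b\in\mathcal C$. By
\eqref{ub}, $v\le C|x|^{1-N}$. The identity in \eqref{chain}, with $\sigma=1$ and
$A=b-1$, reads
\begin{equation}\label{H}
\Delta v=b\,v^rH\left(\frac{|\nabla v|^2}{b^2v^{r+1}}\right),\qquad
H(z)=1+(b-1)z-Mz^{\frac p{p+1}}.
\end{equation}
For $M=m^{**}$, the strictly convex function $H$ has minimum $0$, attained at
$z_0=\frac p{b-1}$. Thus $\Delta v\ge0$, and Lemma \ref{Green} gives
\[
\int_\Om\eta_\eps(\phi\Delta v+v)\,dx\le CI_\eps(v)\le C .
\]
Consequently $\rho\Delta v\in L^1(\Om)$ and $\liminf_{\eps\to0}I_\eps(v)>0$.

Choose coordinates in which $\eps^{-1}\Om$ tends to $\R^N_+$. The functions
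$v_\eps(y)=\eps^{N-1}v(\eps y)$ satisfy \eqref{H} and $v_\eps\le C|y|^{1-N}$. For
every ball $B$ with $\overline B\subset\R^N_+$,
\[
\int_B\Delta v_\eps\,dy=\eps\int_{\eps B}\Delta v\,dx
\le C\int_{\eps B}\rho\Delta v\,dx\to0 .
\]
So in $B$ the function $v_\eps$ is the sum of a Newtonian potential which tends to
$0$ in $W^{1,1}(B)$ and a harmonic function which stays bounded in $L^1(B)$. Along
a sequence $\eps\to0$ we therefore have
$(v_\eps,\nabla v_\eps,\Delta v_\eps)\to(h,\nabla h,0)$ a.e.\ in $\R^N_+$, where
$h\ge0$ is harmonic. By dominated convergence, $I_\eps(v)$ tends to the integral of
$h$ over $\R^N_+\cap\{1<|y|<2\}$. Hence $h>0$, and \eqref{H} gives in the limit
$|\nabla h|=b\sqrt{z_0}\,h^{\frac N{N-1}}$.

It follows that a positive multiple $d$ of $h^{-\frac1{N-1}}$ satisfies
$|\nabla d|=1$ and, as $d^{1-N}$ is harmonic, $\Delta d=N/d$. Differentiating
$|\nabla d|^2=1$ once shows that $D^2d$ has rank at most $N-1$. Differentiating it
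twice gives $|D^2d|^2=-\nabla d\cdot\nabla\Delta d$. Thus
\[
\frac{N^2}{(N-1)d^2}=\frac{(\Delta d)^2}{N-1}\le|D^2d|^2=\frac N{d^2},
\]
which is impossible.\qed

\subsection{Proof of Theorem \ref{sets}}

We use the following result, for which we refer to \cite{MV}; the cases $r=2$ and
$r\le2$ are due to Le Gall and to Dynkin and Kuznetsov.
{\it If $r\ge p_c$ and $K\subset\partial\Om$ is compact with
$cap^{\partial\Om}_{2/r,r'}(K)=0$, then every nonnegative solution of
$\Delta z=z^r$ in $\Om$ which vanishes continuously on $\partial\Om\setminus K$ is
zero.} Multiplying $z$ by a constant, the same holds for $\Delta z=cz^r$ with $c>0$.

Suppose that $u>0$ and let $v$ be given by Lemma \ref{change}. For small $t>0$, let
$z_t$ solve $\Delta z_t=cz_t^r$ in $\Om_t=\{x\in\Om:\rho(x)>t\}$ with $z_t=v$ on
$\partial\Om_t$. By comparison, $z_t\ge v$ and $z_t$ increases as $t\downarrow0$.
The barriers \eqref{U} bound $z_t$ locally, so $z_t$ converges to a solution
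$z\ge v$ in $\Om$.

Let $a\in\partial\Om\setminus K$ and take $R>0$ with
$\overline{B_{2R}(a)}\cap K=\emptyset$. The supremum $\omega_t$ of $v$ on
$\partial\Om_t\cap B_{2R}(a)$ tends to $0$ with $t$. For small $t$, comparison with
the barrier \eqref{U} of the ball $B_{2R}(a)$ gives $z_t\le C$ in
$\Om_t\cap\overline{B_R(a)}$. Since $z_t$ is subharmonic and $|x-a|^2+2N\phi$ is
harmonic,
\[
z_t(x)\le\omega_t+CR^{-2}\big(|x-a|^2+2N\phi(x)\big)
\quad\text{in }\Om_t\cap B_R(a).
\]
Letting $t\to0$, we see that $z(x)\to0$ as $x\to a$. The result quoted above gives
$z=0$, which contradicts $z\ge v>0$.\qed

\end{document}
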